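\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\mf#1{\mathfrak{#1}}
\def\mc#1{\mathcal{#1}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\s{\mathfrak{s}}
\def\z{\mathfrak{z}}
\def\tz{\mathfrak{t}_{\Z}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\Aut{\operatorname{Aut}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\la{\langle}
\def\ra{\rangle}

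\begin{document}

\title{Compact and finite volume quotients of naturally reductive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which simply connected naturally reductive spaces cover a compact manifold and which cover a manifold of finite volume. The answer is a rationality condition on the nilradical of the isometry algebra, and it holds for all geodesic orbit spaces. For naturally reductive spaces we reduce it to the existence of a Galois action on a finite set of highest weights.
\end{abstract}
\maketitle

\section{Introduction}
Naturally reductive spaces are the closest relatives of Riemannian symmetric spaces. Their local structure is well understood. Storm proved in \cite{Storm2019} that each of them is a $(\mf k,B)$-extension, in the sense of \cite{Storm2018}, of a space with a reductive transvection algebra. The first global question is which of these local models occur on closed manifolds. The universal cover of a complete locally homogeneous manifold is homogeneous (cf. \cite{Singer}), so this asks which simply connected naturally reductive spaces have a compact quotient.

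Every symmetric space has one by Borel's theorem \cite{Borel}. A simply connected nilpotent Lie group has a lattice precisely when its Lie algebra has a rational form, by Malcev's theorem. The naturally reductive nilpotent groups are attached to representations of compact Lie algebras (cf. \cite{Gordon1985,Lauret}), and they have lattices when the compact algebra is semisimple, see \cite{Eberlein,Morris}. On the other hand, Geng's classification of five dimensional geometries \cite{Geng2016} contains families of naturally reductive spaces which always have quotients of finite volume, but have compact quotients only for rational values of a parameter. To our knowledge no criterion covering all naturally reductive spaces has been given.

\subsection{Results}
Let $M$ be a simply connected geodesic orbit space. This includes the naturally reductive spaces and, by \cite{BKV}, Selberg's weakly symmetric spaces. Let $\n$ be the nilradical of the isometry algebra $\g$. The center of $\n$ contains the kernel $\tz$ of the exponential map. It also contains one Killing field $c_i$ for each non-compact simple ideal of $\g$ of Hermitian type, see Definition~\ref{def:periods}. Our first main result, Theorem~\ref{thm:main}, is the equivalence
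\[
M \text{ has a compact quotient}\iff \n \text{ has a rational form containing } \tz \text{ and all } c_i.
\]
The criterion for quotients of finite volume is the same, except that the $c_i$ belonging to ideals $\mf{sl}(2,\R)$ are left out.

The second main result, Theorem~\ref{thm:weights}, solves this rationality problem for all naturally reductive spaces. Here $\n$ comes from a representation of a compact Lie algebra, which may have a center. The required form exists if and only if, after a rescaling, the highest weights are permuted by a suitable action of $\Gal(\overline\Q/\Q)$. In particular this determines all naturally reductive nilpotent groups with a lattice.

A space of type I has a compact quotient if and only if its transvection group is closed in its isometry group, see Theorem~\ref{thm:typeI}. Compact quotients always exist up to dimension $4$ and quotients of finite volume up to dimension $6$, and both bounds are sharp, see Corollary~\ref{cor:small}. We describe the shape of an arbitrary lattice in Proposition~\ref{prop:lattice}, but we do not classify the quotients up to isometry.

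\section{Preliminaries}
Throughout, $(M,g)$ is a simply connected homogeneous Riemannian manifold and $G$ is the identity component of its full isometry group. The isotropy group $H$ of a point $o$ is compact and connected. On $\g$ we use the semidefinite form $\la X,Y\ra:=g(X_o,Y_o)$, whose kernel is $\h$. Centers are denoted by $\mc Z$. A central element of $G$ with a fixed point is trivial.

A \emph{quotient} of $M$ is a manifold $\Gamma\backslash M$, where $\Gamma$ is a discrete group of isometries acting freely. It has finite volume if and only if $\Gamma\cap G$ is a lattice in $G$, and it is compact if and only if this lattice is cocompact.

\subsection{Geodesic orbit spaces}
The space $M$ is a \emph{geodesic orbit space} if every geodesic is an orbit of a one-parameter subgroup of $G$. By \cite{KV} the curve $\exp(tX)o$ is a geodesic if and only if $\la[X,Y],X\ra=0$ for all $Y\in\g$. Thus $M$ is a geodesic orbit space if and only if for every $X\in\g$ there is a $W(X)\in\h$ with
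\begin{equation}\label{eq:go}
\la [X+W(X),Y],X\ra=0,\quad\forall Y\in\g.
\end{equation}
Suppose $M$ is naturally reductive with respect to some transitive group. Then $\h$ has a linear complement in $\g$ all of whose elements generate geodesics through $o$. In this case $W$ can be chosen linear.

The next two lemmas are known, see \cite{Gordon1996,GordonNikonorov,Nikonorov}. We include the short proofs.

\begin{lemma}\label{lem:central}
Let $M$ be a geodesic orbit space. If $Y\in\g$ commutes with $\h$, then $Y\in\mc Z(\g)\oplus\h$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:go} gives $\la[Y,X],X\ra=0$ for all $X$. Hence the maps $aH\mapsto a\exp(tY)H$ are isometries. They commute with $G$, so they are generated by some $c\in\mc Z(\g)$, and $c_o=Y_o$.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $M$ be a geodesic orbit space and let $\n$ be the nilradical of $\g$. Then $\n\cap\h=\{0\}$ and $\n$ is at most $2$-step nilpotent. Moreover, $\g=\s\oplus\mf q$ is a direct sum of ideals, where $\s$ is semisimple without compact factors and $\mf q$ has a compact Levi factor.
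\end{lemma}
\begin{proof}
For $X\in\n\cap\h$ the map $\ad(X)$ is nilpotent and semisimple. So $X$ is central and hence zero.

Let $\mf v$ be an $\ad(\h)$-invariant subspace and $Y\perp\mf v$. Then \eqref{eq:go} gives $\la[Y,X],X\ra=0$ for all $X\in\mf v$. First take $\mf v=[\n,\n]$. The elements of $\n$ orthogonal to $\mf v$ act on $\mf v$ by skew-symmetric nilpotent maps, so they act trivially. They generate $\n$, so $[\n,[\n,\n]]=\{0\}$.

Now take $\mf v=\n$. The subalgebra of all elements acting skew-symmetrically on $\n$ then maps onto $\g/\n$, so it contains a Levi subalgebra of $\g$. The sum $\s$ of the non-compact simple ideals of this Levi subalgebra acts trivially on $\n$. It maps the radical into $\n$, so by complete reducibility it acts trivially on the radical. Thus $\s$ is a direct summand of $\g$.
\end{proof}

\subsection{Lattices}
A \emph{rational form} of a real Lie algebra $\n$ is a $\Q$-subalgebra $\n_\Q$ with $\n_\Q\otimes\R=\n$. We identify a simply connected nilpotent Lie group with its Lie algebra through the exponential map. The following results will be used.

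\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}[i)]
\item {\rm(Malcev, \cite[Ch.~II]{Raghunathan})} A lattice in a simply connected nilpotent Lie group is cocompact and spans a rational form over $\Q$. It meets the center in a lattice, and it projects to lattices modulo the center and modulo the commutator subgroup. Every finite subset of a rational form lies in a lattice.
\item {\rm(Borel, \cite{Borel})} A connected semisimple Lie group with trivial center has a torsion-free cocompact lattice.
\item {\rm(Auslander, Wang, \cite{Auslander1963,Wang}; see also \cite{Geng2015})} Let $\Gamma$ be a lattice in a connected Lie group $L$. Let $Q$ be the product of the radical and the compact factors of a Levi subgroup. Then $\Gamma\cap Q$ is cocompact in $Q$ and the image of $\Gamma$ in $L/Q$ is a lattice.
\item {\rm(Auslander, \cite{Auslander1960})} Let $N$ be simply connected and nilpotent, and let $C\subset\Aut(N)$ be compact. A cocompact discrete subgroup of $C\ltimes N$ meets $N$ in a lattice.
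\item {\rm(Shalom, \cite[\S2]{Shalom1}, \cite[\S3]{Shalom2}; see also \cite{BFS})} Let $L$ be connected and semisimple with trivial center and no compact factors. Let $\Lambda\subset L$ be an irreducible lattice, and suppose that $\Lambda$ is cocompact or $L\not\cong\mathrm{PSL}(2,\R)$. Then $\Lambda$ is finitely generated, and there is a Borel section $\tau:L/\Lambda\to L$ such that for each $a\in L$ the word length of $\tau(ax)^{-1}a\tau(x)\in\Lambda$ is an integrable function of $x$.
\item {\rm(see \cite{CMPS})} The universal covering of a connected semisimple Lie group has a Borel section $s$ such that $s(ab)^{-1}s(a)s(b)$ takes only finitely many values.
\end{enumerate}
\end{theorem}

\section{Quotients of a geodesic orbit space}
In this section $M$ is a geodesic orbit space. We first attach finitely many central Killing fields to $M$. Then we show that a lattice in $G$ forces them to be rational. This turns out to be the only obstruction.

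Let $S$, $Q$ and $N$ be the connected subgroups of $G$ with Lie algebras $\s$, $\mf q$ and $\n$. The groups $Q$ and $N$ are closed, but $S$ need not be. We write $\tilde S$ and $\tilde N$ for the universal covers, $\bar S$ for the adjoint group of $\s$ and $\pi:G\to\bar S$ for the projection. Let $\z:=\mc Z(\n)$.

\subsection{Periods}
Choose a maximal compact subgroup $K\subset\bar S$ containing $\pi(H)$. Let $\s_1,\dots,\s_p$ be the simple ideals of $\s$ of Hermitian type. Let $z_i\in\s_i$ be the central element of $\mathrm{Lie}(K)$ which induces the complex structure on the corresponding factor of $\bar S/K$. It is unique up to sign. The elements $\zeta_i:=\exp(2\pi z_i)\in\tilde S$ are central, and they generate a subgroup of finite index in $\mc Z(\tilde S)$. Each $z_i$ commutes with $\h$, so Lemma~\ref{lem:central} applies to it.

\begin{definition}\label{def:periods}
Let $c_i\in\mc Z(\g)\subset\z$ be the element with $2\pi z_i-c_i\in\h$. Let $\tz\subset\z$ be the kernel of $\tilde N\to N$. The \emph{period group} and the \emph{reduced period group} of $M$ are
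\[
\Pi:=\tz+\sum_{i=1}^p\Z c_i\qquad\text{and}\qquad \Pi_0:=\tz+\sum_{\s_i\not\cong\mf{sl}(2,\R)}\Z c_i .
\]
\end{definition}

The group $\tz$ is discrete and $\Ad(G)$-invariant, so $\Pi\subset\mc Z(\g)$. The element $\exp(2\pi z_i-c_i)$ is central in $G$ and fixes $o$. Hence
\begin{equation}\label{eq:period}
\exp(2\pi z_i)=\exp(c_i)\quad\text{in } G.
\end{equation}
In particular $\Pi$ and $\Pi_0$ do not depend on the choices made.

\begin{remark}
All of this is determined by the pair $(\g,\h)$, because $M$ is simply connected. If $M$ is naturally reductive, irreducible and not symmetric, then its canonical connection is unique by \cite{OlmosReggiani}. In that case $\g$ is the symmetry algebra of the infinitesimal model, as defined in \cite[Sec.~2]{Storm2019}.
\end{remark}

\begin{lemma}\label{lem:compact}
\leavevmode
\begin{enumerate}[i)]
\item The groups $Q/N$ and $\ker(\pi)/N$ are compact.
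\item The representation $\theta:G\to\GL(\n/[\n,\n])$ has compact image. Its kernel has finitely many components and identity component $SUN$, where $U$ is a compact connected semisimple normal subgroup of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{i)} The group $L:=G/N$ has a reductive Lie algebra. By \eqref{eq:period} its commutator subgroup $L'$ has finite center, so $L'$ is closed. Suppose $L/L'$ is not compact. Then there is a non-zero continuous homomorphism $f:G\to\R$ which vanishes on $N$. It also vanishes on $H$. Let $Y$ be the vector dual to $df$ in an $\Ad(H)$-invariant complement of $\h$. It commutes with $\h$, so $Y\in\n+\h$ by Lemma~\ref{lem:central}. This contradicts $df(Y)\neq0$.

Thus $L/L'$ is compact. The group $\mc Z(L)^0$ is a finite cover of it, so $\mc Z(L)$ is compact. The claim follows.

\emph{ii)} Both $S$ and $N$ lie in $\ker(\theta)$. So $G/\ker(\theta)^0$ is a quotient of $Q/N$ and is compact. Let $\mf q_1:=\mf q\cap\ker(d\theta)$. This ideal acts nilpotently on $\n$. Therefore its radical is nilpotent and equals $\n$, and its Levi factor $\mf u$ acts trivially on $\n$. Hence $\mf q_1=\mf u\oplus\n$, and $\mf u$ is a compact semisimple ideal of $\g$.
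\end{proof}

\subsection{The general form of a lattice}

\begin{proposition}\label{prop:lattice}
Let $\Gamma\subset G$ be a lattice. Then $\Gamma\cap SUN$ has finite index in $\Gamma$. Let $\tilde\Gamma\subset\tilde S\times\tilde N$ be the preimage of the image of $\Gamma\cap SUN$ under the covering $\tilde S\times\tilde N\to SUN/U$. Then the following hold:
\begin{enumerate}[i)]
\item $\Delta:=\tilde\Gamma\cap\tilde N$ is a lattice in $\tilde N$ which contains $\tz$,
\item $\Gamma_0:=\tilde\Gamma\cap(\tilde S\times\z)$ contains all $(\zeta_i,-c_i)$, and $\Gamma_0\Delta$ has finite index in $\tilde\Gamma$,
\item the image of $\Gamma_0$ in $\bar S$ is a lattice, and it is cocompact if $\Gamma$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $T\subset N$ be the central torus whose Lie algebra $\mf t$ is spanned by $\tz$. Then $\bar N:=N/T$ is simply connected. Since $Q/N$ is compact, $Q/T=C\ltimes\bar N$ for a maximal compact subgroup $C$. Divide by the kernel of the action of $C$ on $\bar N$. This kernel is compact, and it is normal in $G/T$ because $S$ commutes with $Q$.

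By Theorem~\ref{thm:known}.\emph{iii)} and \emph{iv)} the image of $\Gamma\cap Q$ in this quotient meets $\bar N$ in a lattice, which is normalized by $\Gamma$. So $\Gamma$ preserves a lattice in $\n/(\mf t+[\n,\n])$. As $\theta(G)$ is compact and acts trivially on the image of $\mf t$, the group $\theta(\Gamma)$ is finite. The first claim now follows from Lemma~\ref{lem:compact}.

\emph{i)} The image of $\Gamma\cap SUN$ in $SUN/U$ is a lattice, and a Levi subgroup of $SUN/U$ has no compact factors. By Theorem~\ref{thm:known}.\emph{iii)} this lattice meets the image of $N$ in a lattice, which gives \emph{i)}. It also projects to a lattice in $SUN/UN$. This group is a finite cover of $\bar S$, so $\tilde\Gamma$ projects to a lattice in $\bar S$.

\emph{ii)} By \eqref{eq:period} the elements $(\zeta_i,-c_i)$ lie in the kernel of the covering, and hence in $\Gamma_0$. The homomorphism $\tilde\Gamma\to\n/\z$ has kernel $\Gamma_0$. If $(a,x)\in\tilde\Gamma$, then taking commutators with $\Delta$ gives $[x,\Delta]\subset\Delta\cap\z$. The classes $x\in\n/\z$ with this property form a discrete group. It contains the image of $\Delta$, which is a lattice in $\n/\z$. So $\Gamma_0\Delta$ has finite index.

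\emph{iii)} By \emph{ii)} the image of $\Gamma_0$ in $\bar S$ has finite index in that of $\tilde\Gamma$.
\end{proof}

The next lemma is the place where hyperbolic planes behave differently. For cocompact lattices it expresses the linear independence of the K\"ahler classes, and for higher rank compare \cite{Deligne}. We treat all cases at once by the induction of cocycles used in \cite{Shalom1}.

\begin{lemma}\label{lem:transfer}
Let $\Lambda\subset\bar S$ be a lattice. Let $\tilde\Lambda$ have finite index in its preimage in $\tilde S$, and suppose $\zeta_i\in\tilde\Lambda$. If $\Lambda$ is cocompact or $\s_i\not\cong\mf{sl}(2,\R)$, then every homomorphism $\varphi:\tilde\Lambda\to\R$ vanishes on $\zeta_i$.
\end{lemma}
\begin{proof}
Up to finite index $\Lambda$ is a product of irreducible lattices, see \cite[Ch.~V]{Raghunathan}. We restrict to the factor which involves $\s_i$. The homomorphism $\varphi$ extends uniquely to $\mc Z(\tilde S)\tilde\Lambda$. So we may assume that $\Lambda$ is irreducible and that $\tilde\Lambda$ is its full preimage.

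Take $\tau$ and $s$ from Theorem~\ref{thm:known}.\emph{v)} and \emph{vi)}. For $a\in\tilde S$ with image $\bar a\in\bar S$ and for $x\in\bar S/\Lambda$ put
\[
\alpha(a,x):=s(\tau(\bar ax))^{-1}\,a\,s(\tau(x))\in\tilde\Lambda .
\]
For fixed $a$ this differs from $s(\tau(\bar ax)^{-1}\bar a\tau(x))$ by one of finitely many central elements. The function $\varphi\circ s$ on $\Lambda$ is additive up to a bounded error, so it grows at most linearly in the word length. Hence
\[
\Phi(a):=\int_{\bar S/\Lambda}\varphi(\alpha(a,x))\,dx
\]
is defined, where $dx$ is the invariant probability measure. The identity $\alpha(ab,x)=\alpha(a,\bar bx)\alpha(b,x)$ shows that $\Phi:\tilde S\to\R$ is a homomorphism. Since $\tilde S$ is perfect, $\Phi=0$. Finally $\alpha(\zeta_i,x)=\zeta_i$ for all $x$, so $\varphi(\zeta_i)=\Phi(\zeta_i)=0$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:main}
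Let $M$ be a simply connected geodesic orbit space and let $\n$ be the nilradical of its isometry algebra.
\begin{enumerate}[i)]
\item $M$ has a compact quotient if and only if $\n$ has a rational form containing $\Pi$.
\item $M$ has a quotient of finite volume if and only if $\n$ has a rational form containing $\Pi_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Gamma\subset G$ be a lattice and use the notation of Proposition~\ref{prop:lattice}. The lattice $\Delta$ spans a rational form $\n_\Q$ which contains $\tz$. Let $\tilde\Lambda$ be the projection of $\Gamma_0$ to $\tilde S$. It contains all $\zeta_i$, so it has finite index in the preimage of a lattice of $\bar S$. The kernel of $\Gamma_0\to\tilde\Lambda$ is $\Delta\cap\z$. Therefore
\[
f:\tilde\Lambda\to\z/(\z\cap\n_\Q),\qquad f(a):=[x]\ \text{ for }(a,x)\in\Gamma_0,
\]
is a well-defined homomorphism to a $\Q$-vector space, and $f(\zeta_i)=-[c_i]$. If $c_i\notin\n_\Q$, then composing with a $\Q$-linear functional gives a homomorphism $\tilde\Lambda\to\R$ which is non-zero on $\zeta_i$. By Lemma~\ref{lem:transfer} this can only happen if $\s_i\cong\mf{sl}(2,\R)$ and $\Gamma$ is not cocompact. So both conditions are necessary.

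Conversely, suppose a rational form contains $\Pi$ or $\Pi_0$, respectively. Choose a lattice $\Delta\subset\tilde N$ containing this finitely generated group. Its image in $N$ is discrete and cocompact, because $\tz\subset\Delta$. In every simple factor of $\bar S$ choose a torsion-free cocompact lattice and take its full preimage in the universal cover. In case \emph{ii)} we treat the factors $\mathrm{PSL}(2,\R)$ differently: there we choose a lattice which is a free group and lift it isomorphically. Let $\tilde\Lambda\subset\tilde S$ be the product of these groups, and let $\Gamma$ be the image of $\tilde\Lambda\times\Delta$ in $G$.

Then $\pi(\Gamma)$ is a torsion-free lattice in $\bar S$, which is cocompact in case \emph{i)}. The group $\Gamma\cap\ker(\pi)$ is the image of $(\tilde\Lambda\cap\mc Z(\tilde S))\times\Delta$. By \eqref{eq:period} it contains the image of $\Delta$ with finite index. By Lemma~\ref{lem:compact} it is thus discrete and cocompact in $\ker(\pi)$. The same lemma shows that $G$ is unimodular. It follows that $\Gamma$ is a lattice in $G$, and that it is cocompact in case \emph{i)}.

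Suppose $\gamma\in\Gamma$ has a fixed point. Then $\gamma$ has finite order, so $\pi(\gamma)=1$ and $\gamma\in\mc Z(G)N$. Thus $\Ad(\gamma)$ is unipotent and of finite order. So $\gamma$ is central and hence trivial. We conclude that $\Gamma$ acts freely.
\end{proof}

\section{Criteria for naturally reductive spaces}
From now on $M$ is naturally reductive. As in \cite{Storm2019}, it is of type I if its transvection algebra is semisimple and of type II otherwise. We make Theorem~\ref{thm:main} explicit for both types.

\subsection{Type I}

\begin{theorem}\label{thm:typeI}
Let $M$ be of type I with transvection group $F\subset G$. The following are equivalent:
\begin{enumerate}[i)]
\item $M$ has a compact quotient,
\item $\Pi$ is discrete in $\n$,
\item $F$ is closed in $G$.
\end{enumerate}
Moreover, $M$ has a quotient of finite volume if and only if $\Pi_0$ is discrete.
\end{theorem}
\begin{proof}
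Write $F=F_{nc}F_c$, where $F_c$ is the product of the compact factors. We have $F_{nc}\subset S$, because $\mf q$ has no non-compact simple subalgebra. The Lie algebra of $\pi(F)$ is semisimple, so it is stable under a Cartan involution of $\s$. Since $\pi(F)$ is transitive on $\bar S/K$, this implies $\pi(F)=\bar S$. Hence $F_{nc}=S$ and $G=SF_cH$.

Consequently, $G$ acts on $\n$ through a compact group, so $\n$ is abelian. A finitely generated subgroup of a real vector space lies in a rational form if and only if it is discrete. Theorem~\ref{thm:main} now gives the equivalence of \emph{i)} and \emph{ii)} and the last statement.

The group $F=SF_c$ is closed if and only if $S$ is closed. As $\pi$ induces an isomorphism $S/\mc Z(S)\to\bar S$, this holds if and only if $\mc Z(S)$ is discrete in $G$. By \eqref{eq:period} the subgroup $\Pi/\tz$ of $N$ has finite index in $\mc Z(S)$. So \emph{ii)} and \emph{iii)} are equivalent.
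\end{proof}

\subsection{Type II}
The results of this subsection hold for all naturally reductive spaces, but they are only needed for type II. Let $\mf k=\mf k^{ss}\oplus\mf a$ be a compact Lie algebra with center $\mf a$. Let $\rho:\mf k\to\mf{so}(V)$ be a representation which is faithful on $\mf k^{ss}$ and has no trivial summand. Define a Lie algebra with center $\mf k^*$ by
\[
\n(\rho):=V\oplus\mf k^*,\qquad [x,y](k):=\la\rho(k)x,y\ra,\quad x,y\in V,\ k\in\mf k.
\]
We regard $\mf a^*\subset\mf k^*$ as the annihilator of $\mf k^{ss}$. Another invariant inner product on $V$ changes $\n(\rho)$ by an isomorphism which is the identity on $\mf k^*$.

For nilmanifolds the following is due to Gordon \cite{Gordon1985}, and the same argument works in general.

\begin{lemma}\label{lem:rho}
There is a representation $\rho$ as above with $\n=\n(\rho)$ and $\Pi\subset\mf a^*$.
\end{lemma}
\begin{proof}
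Let $V$ be the orthogonal complement of $\z$ in $\n$. Define $j:\z\to\mf{so}(V)$ by $\la j_Zx,y\ra=\la[x,y],Z\ra$. Choose $W$ linear, and put $X=x+Z$ and $Y=y$ in \eqref{eq:go}. The terms which are linear in $Z$ give $j_Zx=[W(Z),x]$.

The map $D_Z:=\ad(W(Z))|_\n$ is a skew-symmetric derivation, so $j_{D_ZZ'}=[j_Z,j_{Z'}]$ for $Z'\in\z$. Thus $j(\z)$ is a subalgebra. Let $\mf k$ be the vector space $\z$ in which $\ker(j)$ is central and $\ker(j)^\perp=[\n,\n]$ has the bracket $(Z,Z')\mapsto D_ZZ'$. Put $\rho:=j$ and identify $\z$ with $\mf k^*$ by the inner product. For $c\in\Pi\subset\mc Z(\g)$ we have $\la c,D_ZZ'\ra=-\la D_Zc,Z'\ra=0$. Hence $c\in\mf a^*$.
\end{proof}

The Lie algebra $\n(\rho)$ does not determine $\rho$.

\begin{definition}
Let $V=\bigoplus V_j$ be an orthogonal decomposition into irreducible submodules. Choose numbers $r_j>0$ such that $r_j=r_l$ whenever some simple ideal of $\mf k^{ss}$ acts non-trivially on both $V_j$ and $V_l$. Let $\rho'$ agree with $\rho$ on $\mf k^{ss}$, and let $\rho'(a)=r_j\rho(a)$ on $V_j$ for $a\in\mf a$. Any representation isomorphic to such a $\rho'$ is called a \emph{rescaling} of $\rho$.
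\end{definition}

Rescaling is an equivalence relation. Multiply $V_j$ by $\sqrt{r_j}$, and multiply the dual of each simple ideal by the number $r_j$ of the summands on which it acts. This gives an isomorphism $\n(\rho')\to\n(\rho)$ which is the identity on $\mf a^*$.

Let $\mf a_\Q$ be a rational form of $\mf a$. We call $\rho$ \emph{rational over $\mf a_\Q$} if there are rational forms $\mf k^{ss}_\Q$ and $V_\Q$ such that $\rho(\mf k^{ss}_\Q\oplus\mf a_\Q)$ preserves $V_\Q$.

A rational form of $\n(\rho)$ need not respect the bracket of $\mf k$. The idea of the next proof is that the metrics on $V$ which produce such a bracket are cut out by linear equations on their inverses.

\begin{proposition}\label{prop:rescale}
Let $P\subset\mf a^*$ be a subset. Then $\n(\rho)$ has a rational form containing $P$ if and only if there is a rational form $\mf a_\Q$, on which $P$ takes rational values, such that some rescaling of $\rho$ is rational over $\mf a_\Q$.
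\end{proposition}
\begin{proof}
Suppose a rescaling $\rho'$ is rational over $\mf a_\Q$. The invariant symmetric forms on $V$ form a rational subspace, so there is a rational invariant inner product. It gives a rational form of $\n(\rho')\cong\n(\rho)$ containing $P$.

Conversely, let a rational form containing $P$ be given. Define $\Omega:\mf k\to\Lambda^2V^*$ by $\Omega_k(x,y)=[x,y](k)$. The center $\mf k^*$ and the quotient $\n(\rho)/\mf k^*=V$ inherit rational forms. So we have rational structures on the vector spaces $\mf k$ and $V$ for which $\Omega$ and $P$ are rational. Put $\mc W:=\Omega(\mf k)$ and $\mc W_0:=\Omega(P^\perp)$, where $P^\perp\subset\mf k$ is the annihilator. We view $2$-forms as maps $V\to V^*$ and elements of $S^2V$ as maps $V^*\to V$. The space
\[
\Sigma:=\{b\in S^2V:\ \omega b\omega'-\omega' b\omega\in\mc W_0,\ \forall\omega,\omega'\in\mc W\}
\]
is a rational linear subspace. Let $\Sigma^+$ be its open convex cone of positive definite elements. It contains the inverse $b_0$ of the given inner product, because $\mf k^{ss}\subset P^\perp$. Hence it also contains a rational element $b_2$.

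For $b\in\Sigma^+$ the space $\mf l_b:=b\mc W$ is a subalgebra of $\mf{so}(V,b^{-1})$ with $[\mf l_b,\mf l_b]\subset b\mc W_0$. Therefore $\exp(\mf l_b)$ is a relatively compact subgroup of the real algebraic group
\[
A:=\{u\in\GL(V):\ u\cdot\omega-\omega\in\mc W_0,\ \forall\omega\in\mc W\}.
\]
The group $A$ acts on $\Sigma^+$, and $\mf l_{u\cdot b}=u\mf l_bu^{-1}$. Let $C\subset A$ be a maximal compact subgroup containing $\exp(\mf l_{b_0})$. Some $u\in A$ conjugates $\exp(\mf l_{b_2})$ into $C$.

Let $\eta:\mc W_0\to P^\perp$ be a linear section of $\Omega$, and put $\gamma(k):=k+\eta(u\cdot\Omega_k-\Omega_k)$. Then $\gamma$ is the identity on $\ker(\Omega)$ and $\Omega_{\gamma(k)}=u\cdot\Omega_k$, so $\gamma$ is invertible. It also preserves every functional in $P$. After transporting the rational structures by $u$ and $\gamma$, we may thus assume $\exp(\mf l_{b_2})\subset C$. Let $b_1\in\Sigma^+$ be the average of $b_0$ over $C$.

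Now let $b,b'\in\Sigma^+$ be such that $R:=b'b^{-1}$ commutes with $\mf l_b$. Then $\mf l_{b'}=R\mf l_b$, so this relation is symmetric in $b$ and $b'$. The map $R$ is diagonalizable with positive eigenvalues. For a simple ideal $\mf i\subset\mf l_b$ we have $R^2\mf i=[R\mf i,R\mf i]\subset R\mf l_b$. Hence multiplication by $R$ is an $\mf l_b$-equivariant map $\mf i\to\mf l_b$, and so it is a scalar. In other words $R$ is a scalar on $\mf iV$. It follows that $\mf l_b$ and $\mf l_{b'}$ have the same semisimple part, and that their centers differ by the rescaling given by the eigenvalues of $R$.

Since $b_1$ is $C$-invariant, this applies to the pairs $(b_0,b_1)$ and $(b_1,b_2)$. We obtain that
\[
\rho'(k):=\rho(k)\ \text{ for }k\in\mf k^{ss},\qquad\rho'(a):=b_2\Omega_a\ \text{ for }a\in\mf a
\]
defines a rescaling of $\rho$ with image $\mf l_{b_2}$. This image is a rational subalgebra of $\mf{gl}(V)$. So its semisimple part $\rho'(\mf k^{ss})$ and its center are rational. As $\ker(\Omega)\subset\mf a$, the space $\mf a$ is the preimage of this center under the rational map $b_2\Omega$. Hence $\mf a$ inherits a rational form $\mf a_\Q$ on which $P$ is rational, and $\rho'$ is rational over it.
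\end{proof}

It remains to decide when a representation is rational. An irreducible summand of $V\otimes\C$ has a \emph{highest weight} $(\lambda,\mu)$. Here $\lambda$ is a dominant weight of $\mf k^{ss}\otimes\C$ and $\mu:\mf a\to i\R$ is linear. Let $\overline\Q\subset\C$ be the field of algebraic numbers and let $\iota$ be complex conjugation.

\begin{definition}\label{def:stable}
The representation $\rho$ is \emph{Galois stable over $\mf a_\Q$} if all $\mu$ take algebraic values on $\mf a_\Q$ and there is a continuous action of $\Gal(\overline\Q/\Q)$ on the Dynkin diagram of $\mf k^{ss}\otimes\C$ such that:
\begin{enumerate}[i)]
\item $\iota$ acts by the opposition involution $-w_0$,
\item the highest weights, counted with multiplicity, are permuted by every map $(\lambda,\mu)\mapsto(\sigma\lambda,\sigma\circ\mu|_{\mf a_\Q})$.
\end{enumerate}
\end{definition}

Galois stability is necessary by Tits' theory \cite{Tits}. For a fixed form of $\mf k^{ss}$ there are further obstructions in Brauer groups. We remove all of them at once by choosing the form suitably.

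\begin{proposition}\label{prop:galois}
The representation $\rho$ is rational over $\mf a_\Q$ if and only if it is Galois stable over $\mf a_\Q$.
\end{proposition}
\begin{proof}
A rational form $\mf k^{ss}_\Q$ defines the $*$-action on the Dynkin diagram. The Galois conjugate of the module with highest weight $(\lambda,\mu)$ has highest weight $(\sigma*\lambda,\sigma\circ\mu)$, see \cite{Tits}. Since $\mf k^{ss}$ is compact, $\iota$ acts by $-w_0$. So a rational representation is Galois stable.

Conversely, suppose $\rho$ is Galois stable. Let $E_0$ be the smallest Galois extension of $\Q$ which contains $i$ and all $\mu(\mf a_\Q)$, and through whose Galois group the action on the diagram factors. The element $\iota$ acts by $-1$ on $i$ and on each $\mu$, and $-w_0$ commutes with all diagram automorphisms. So $\iota$ is central in $\Gal(E_0/\Q)$.

By Chebotarev's theorem there is an odd unramified prime $\ell$ with Frobenius element $\iota$. Then $\ell\equiv3\pmod4$, so the quaternion algebra $D:=(-1,-\ell)_\Q$ is ramified exactly at $\ell$ and $\infty$. Suppose $F\subset E_0$ is a subfield on which $\iota$ is non-trivial. Then all places of $F$ above $\ell$ and $\infty$ have local degree two. Hence
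\begin{equation}\label{eq:split}
D\otimes F\cong M_2(F).
\end{equation}
Put $E:=E_0(\sqrt{-\ell})$. For $\sigma\in\Gal(E/\Q)$ define $\epsilon(\sigma)\in\{0,1\}$ by $\sigma\sqrt{-\ell}=(-1)^{\epsilon(\sigma)}\sqrt{-\ell}$.

Let $\mf d$ be the split rational form of $\mf k^{ss}\otimes\C$, with Chevalley generators $e_\alpha,h_\alpha,f_\alpha$. The action on the diagram gives automorphisms $\tau_\sigma$ of $\mf d$ which permute these generators. Write the sum of the positive coroots as $h=\sum n_\alpha h_\alpha$, with $n_\alpha>0$. The elements $e:=\sum e_\alpha$, $h$ and $f:=\sum n_\alpha f_\alpha$ form a principal $\mf{sl}(2)$-triple, which is fixed by all $\tau_\sigma$.

Put $w:=\exp(e)\exp(-f)\exp(e)$. Then $\Ad(w)$ is an involution commuting with all $\tau_\sigma$. It sends $h$ to $-h$, so it represents $w_0$, and it sends $e$ to $-f$. The maps
\[
a_\sigma:=\tau_\sigma\Ad(w)^{\epsilon(\sigma)}\otimes\sigma
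\]
define a semilinear action of $\Gal(E/\Q)$ on $\mf d\otimes E$. Let $\mf d'$ be its fixed algebra. We have $a_\iota(h_\alpha)=-h_\alpha$ and $a_\iota(e_\alpha)=-n_\alpha f_\alpha$, so $\mf d'\otimes\R$ is a compact real form. After an inner automorphism $\mf d'$ is therefore a rational form of $\mf k^{ss}$. Its $*$-action is the given action, because $\Ad(w)$ is inner.

Let $(\lambda,\mu)$ be a highest weight of multiplicity $m$, and let $F\subset E_0$ be the fixed field of its stabilizer. Let $V(\lambda)$ be the irreducible $\mf d$-module over $\Q$ with highest weight $\lambda$. For $\sigma\in\Gal(E/F)$ the automorphism $\tau_\sigma$ acts on $V(\lambda)$, fixing the highest weight vectors. The semilinear maps $\beta_\sigma:=\tau_\sigma w^{\epsilon(\sigma)}\otimes\sigma$ on $V(\lambda)^m\otimes E$ are compatible with the $a_\sigma$. Since $w^2=(-1)^{\lambda(h)}$ on $V(\lambda)$, they satisfy
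\[
\beta_\sigma\beta_{\sigma'}=(-1)^{\lambda(h)\epsilon(\sigma)\epsilon(\sigma')}\beta_{\sigma\sigma'} .
\]
If $\lambda(h)$ is even, then the $\beta_\sigma$ form an action. If $\lambda(h)$ is odd, then the sign is the $2$-cocycle of $D\otimes F$, and there are two cases.

If $\iota$ is non-trivial on $F$, then by \eqref{eq:split} the cocycle is a coboundary with values in $E^\times$. Multiplying the $\beta_\sigma$ by scalars gives an action.

If $\iota$ is trivial on $F$, then $\mu=0$ and $V(\lambda)$ is self-dual. As $\lambda(h)$ is odd, it is of quaternionic type, so $m$ is even. Choose $J\in\GL(m,\Q)$ with $J^2=-1$. Then the maps $J^{\epsilon(\sigma)}\beta_\sigma$ form an action.

In all cases Galois descent gives an $F$-form of $V(\lambda)^m\otimes E$ which is preserved by $\mf d'$. Let $\mf a_\Q$ act on it by $\mu$, whose values lie in $F$, and regard the result as a module over $\Q$. Its complexification contains each weight of the Galois orbit of $(\lambda,\mu)$ as a highest weight exactly $m$ times. Summing over the orbits gives a rational module with the same complexification as $V$. Its real form is thus isomorphic to $V$.
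\end{proof}

Combining Theorem~\ref{thm:main}, Lemma~\ref{lem:rho} and Propositions~\ref{prop:rescale} and~\ref{prop:galois} gives the second main result.

\begin{theorem}\label{thm:weights}
Let $M$ be a simply connected naturally reductive space, and let $\rho$ be the representation of $\mf k=\mf k^{ss}\oplus\mf a$ from Lemma~{\rm\ref{lem:rho}}. Then $M$ has a compact quotient if and only if there is a rational form $\mf a_\Q$ such that:
\begin{enumerate}[i)]
\item every element of $\Pi$ takes rational values on $\mf a_\Q$,
\item some rescaling of $\rho$ is Galois stable over $\mf a_\Q$.
\end{enumerate}
The same holds for quotients of finite volume, with $\Pi_0$ in place of $\Pi$.
\end{theorem}

For abelian $\mf k$ the second condition concerns a single polynomial.

\begin{corollary}\label{cor:abelian}
Suppose $\mf k=\mf a$ acts on $V\otimes\C$ with weights $\pm i\chi_1,\dots,\pm i\chi_m$. Then $M$ has a compact quotient if and only if there is a rational form $\mf a_\Q$ for which $\Pi$ is rational and $\chi_1\cdots\chi_m$ is a multiple of a rational polynomial.
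\end{corollary}
\begin{proof}
The $\chi_j$ can be rescaled independently. If a rescaling is Galois stable, then the lines $\C\chi_j$ are permuted by the Galois group, so the product is a multiple of a rational polynomial. Conversely, normalize each $\chi_j$ so that its first non-zero coefficient in a basis of $\mf a_\Q$ is $1$. These are the normalized linear factors of a rational polynomial. They are thus algebraic and permuted by the Galois group, and so are the $\pm i\chi_j$.
\end{proof}

\section{Examples and small dimensions}
The first example shows that irrational weights are sometimes allowed and sometimes not.

\begin{example}
Let $\mf k=\mf{su}(2)\oplus\R$ act on $V=\C^2\oplus\C^2$, where $\mf{su}(2)$ acts in the standard way on both summands and $1\in\R$ acts by $(i,i\alpha)$ with $\alpha>0$. Let $M$ be the simply connected group of $\n(\rho)$, with the left invariant metric given by invariant inner products on $V$ and $\mf k^*$. It is naturally reductive by \cite{Gordon1985,Lauret}. By \cite{Wilson} it is the nilradical of its own isometry group, so $\Pi=\{0\}$.

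A rescaling multiplies both central weights by the same number. So $M$ has a compact quotient if and only if $(x^2+r^2)(x^2+\alpha^2r^2)\in\Q[x]$ for some $r>0$. This is equivalent to
\[
\alpha^2+\alpha^{-2}\in\Q .
\]
Indeed, $\alpha^2+2+\alpha^{-2}$ is the square of the middle coefficient divided by the constant term, and for the converse one takes $r^2=(1+\alpha^2)^{-1}$. Thus $\alpha=1+\sqrt2$ gives a compact quotient, while $\alpha=\sqrt[4]{2}$ gives no quotient of finite volume.
\end{example}

In the second example the obstruction comes from the periods. The case $n=1$ is due to Geng \cite{Geng2016}.

\begin{example}\label{ex:circle}
Let $\hat\g=\mf{su}(n,1)\oplus\mf{su}(2)\oplus\R\xi$. Let $z_1\in\mf{su}(n,1)$ be as before, let $z_2=\mathrm{diag}(i/2,-i/2)$, and for $\alpha\neq0$ put
\[
\hat\h:=\mf{su}(n)\oplus\R(z_1-\alpha\xi)\oplus\R(z_2-\xi).
\]
The connected subgroup $\hat H$ of the simply connected group $\hat G$ is closed. The space $M_\alpha:=\hat G/\hat H$ is a circle bundle over $\C H^n\times S^2$ of dimension $2n+3$. With an invariant connection metric it is a $(\mf k,B)$-extension of the base with $\dim\mf k=1$, so it is naturally reductive by \cite{Storm2018}.

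Choose the fibers short. Then $\xi$ spans an eigenspace of the Ricci tensor, so $G$ preserves $\xi$ and acts on the base with kernel $\exp(\R\xi)$. Hence $\g=\hat\g$. We find $\n=\R\xi$, $\tz=4\pi\Z\xi$ and $c_1=2\pi\alpha\xi$. So $M_\alpha$ has a compact quotient if and only if $\alpha\in\Q$. For irrational $\alpha$ it has a quotient of finite volume if $n=1$, and none if $n\geq2$.
\end{example}

\begin{corollary}\label{cor:small}
A simply connected geodesic orbit space has a compact quotient if its dimension is at most $4$, and a quotient of finite volume if its dimension is at most $6$. Both bounds are sharp among naturally reductive spaces.
\end{corollary}
\begin{proof}
Let $r$ be the rank of $\tz$. The group $N$ acts freely and properly on $M$. By Lemma~\ref{lem:compact} the space $N\backslash M$ fibers over $\bar S/K$, and the fiber $Y$ is compact, homogeneous and simply connected. Since $M$ is simply connected, $\pi_2(Y)$ maps onto $\pi_1(N)=\tz$.

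Write $Y$ as an almost effective quotient of a compact simply connected group. The rank of $\pi_2(Y)$ is the dimension of the center of the isotropy group. This center acts almost faithfully on the tangent space, so $\dim Y\geq2r$. We obtain
\[
\dim M\geq\dim\n+2r+\dim\bar S/K .
\]
Each $\s_i$ contributes at least $2$ to the last term, and at least $4$ unless $\s_i\cong\mf{sl}(2,\R)$.

Let $P=\Pi$ if $\dim M\leq4$, and $P=\Pi_0$ if $\dim M$ is $5$ or $6$. We need a rational form of $\n$ containing $P$. If $P=\{0\}$, then one exists by the classification of nilpotent Lie algebras of dimension at most $6$, see \cite{Morozov}. Otherwise the inequality leaves two cases. In the first, $P=\tz$ is a lattice in $\n=\R^2$. In the second, $P$ is cyclic and $\dim\n\leq4$. Then $\n$ is abelian, or the sum of the $3$-dimensional Heisenberg algebra and an abelian algebra, and every central vector lies in a rational form. Theorem~\ref{thm:main} applies in all cases. Sharpness follows from Example~\ref{ex:circle} with $n=1$ and $n=2$.
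\end{proof}

\end{document}
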